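\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop1}{Proposition}[subsection]
\newtheorem{lemma1}[prop1]{Lemma}
\newtheorem{thm1}[prop1]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[prop1]{Remark}
\newtheorem{remarke}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\n}{\mathbf n}

\begin{document}
\title[Special bundles on curves with many points]{On special vector bundles
over curves\\ with many rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A curve attaining the Hasse--Weil bound carries a distinguished linear system of
small degree. We find a substitute for it on curves attaining the
Drinfeld--Vl\u adu\c t bound. In any asymptotically optimal family over a field of
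square order, the curves of large genus $g$ carry stable vector bundles of bounded
rank and slope at most $(1/2+\varepsilon)g$ with a number of independent sections
proportional to $g$. For any asymptotically good family the same holds with $1/2$
replaced by some constant less than $1$.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
A curve of genus $g$ with $N$ rational points over $\F_q$ gives Goppa codes of length
$N$ whose dimension and minimum distance add up to at least $N+1-g$. One therefore
wants to know how large $N$ can be for a given genus, and what the curves with large
$N$ look like.

For maximal curves, those with $N=q+1+2g\sqrt q$, the second question is approached
through the equivalence
\begin{equation}\label{fund}
\sqrt q\,P+\Fr(P)\sim(\sqrt q+1)P_0 ,
\end{equation}
where $P$ is any point and $P_0$ is a rational one. R\"uck and Stichtenoth \cite{RS}
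and Fuhrmann and Torres \cite{FT} used the resulting linear system to characterize
the Hermitian curve and some of its quotients. It is also the basis of the recent
work of Ma and Wang \cite{MW}, who classify, for large $q$, the maximal curves of
genus greater than about $q^{5/6}/2$.

Over a fixed field, however, maximal curves have bounded genus. A sequence of curves
over $\F_q$ with $g\to\infty$ is {\it asymptotically good} if $\liminf N/g>0$.
Drinfeld and Vl\u adu\c t \cite{DV} proved that $\limsup N/g\le\sqrt q-1$, and the
sequence is {\it asymptotically optimal} if $N/g\to\sqrt q-1$. For square $q$ such
sequences are furnished by modular curves of various kinds (\cite{I}, \cite{TVZ},
\cite{GS}; see \cite{E} for the question of modularity). Nothing like (\ref{fund})
is available for them, because the number of distinct Frobenius eigenvalues tends to
infinity. Beyond the limiting behaviour of the zeta function and the lower bound
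$N/(q+1)$ for the gonality, little seems to be known about the geometry of an
arbitrary optimal sequence.

In this paper we show that the linear system (\ref{fund}) does have a counterpart
for these curves, provided one allows vector bundles. For a bundle $E$ put
$\mu(E)=\deg E/\rk E$. The Riemann--Roch theorem guarantees sections only when
$\mu(E)>g-1$. Given $\sigma<1$, let us say that a sequence of curves over $\F_q$
with $g\to\infty$ is {\it $\sigma$-special} if there are constants $r$ and $\delta>0$
such that all but finitely many of the curves carry, over $\bar\F_q$, a stable bundle
$E$ with
$$
\rk E\le r,\qquad \mu(E)\le\sigma g,\qquad h^0(E)\ge\delta g\rk E .
$$
The Brill--Noether number $(\rk E)^2(g-1)+1-h^0(E)h^1(E)$ of such a bundle is
negative, of order $g^2$. The obvious examples are powers of a pencil on curves of
bounded gonality, whereas in a good sequence the gonality over $\F_q$ grows linearly
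with $g$.

\begin{theorem}\label{main}
Consider a sequence of curves over $\F_q$ with $g\to\infty$, and put
$\lambda=\liminf N/g$. Let $\sigma<1$. The sequence is $\sigma$-special in each of the
following cases.
\begin{enumerate}
\item[(i)] $q$ is a square, the sequence is asymptotically optimal, and $\sigma>1/2$.
\item[(ii)] $\lambda\ge\nu\sqrt q$ with $0<\nu\le1$,
$\sigma>\frac12\bigl(1+\sqrt{1-\nu^2}\bigr)$, and $q$ exceeds a constant depending
only on $\nu$ and $\sigma$.
\item[(iii)] $\lambda>0$ and $\sigma>1-\lambda/(q+1)$. Here one can take $r=q+1$.
\end{enumerate}
\end{theorem}

No assumption is made on how the curves are constructed, and they need not form a
tower. The bundles reflect the arithmetic of the curves, in the sense that on modular
examples their sections do not come from characteristic zero. Let $W$ be the ring of
Witt vectors of $\bar\F_p$, with a fixed embedding in $\mathbb C$.

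\begin{corollary}\label{cor}
Let $\mathcal X$ run through a sequence of smooth projective curves over $W$ whose
special fibres come from an asymptotically good sequence over $\F_q$. Suppose that the
hyperbolic injectivity radius of $\mathcal X_{\mathbb C}$ tends to infinity. Then there
is $c>0$ such that, for large $g$, the curve $\mathcal X$ carries a bundle $\mathcal E$
of bounded rank, stable on both geometric fibres, with the following properties:
\begin{enumerate}
\item[(i)] $h^0(\mathcal E_{\mathbb C})=o(g)$;
\item[(ii)] the torsion submodule of $H^1(\mathcal X,\mathcal E)$ needs at least
$cg$ generators.
\end{enumerate}
\end{corollary}

The hypotheses hold for the towers of compact Shimura curves of growing full level
considered by Ihara \cite{I}.

\begin{remarke}\label{conj}
These results fall short of a classification of optimal sequences, and they give no
new bound for $N/g$. Nor have we proved that $1/2$ is the best constant in Theorem
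\ref{main}\,(i). We expect that it is. The evidence is in Remark \ref{half}, where a
dual computation gives the lower bound $1/2$ for bundles satisfying a condition of
St\"ohr--Voloch type.
\end{remarke}

\section{Preliminaries}
We fix the following conventions.
\begin{itemize}
\item $X$ is a smooth, projective, geometrically connected curve of genus $g\ge2$ over
$\F_q$. Its points, divisors and bundles are taken over $\bar\F_q$.
\item $\Fr:X\to X$ is the Frobenius morphism, of degree $q$, and
$N_i=\#X(\F_{q^i})$. Thus $N_i\ge N_1=N$ for all $i\ge1$.
\item $\pi_1,\pi_2$ are the projections of $X\times X$, and
$\Gamma_i=\{(P,\Fr^iP):P\in X\}$ for $i\ge0$.
\item $E_Q$ is the fibre of a bundle $E$ at a point $Q$. A quotient of $E$ is always a
non-zero quotient bundle.
\end{itemize}

\subsection{Vector bundles}
We say that $E$ {\it separates} the distinct points $Q_1,\dots,Q_s$ if the map
$H^0(E)\to E_{Q_1}\oplus\dots\oplus E_{Q_s}$ is surjective.

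\begin{lemma1}\label{stable}
If $E$ separates $s\ge1$ points, then it has a stable quotient $E'$ with
$0\le\mu(E')\le\mu(E)$ and $h^0(E')\ge s\rk E'$.
\end{lemma1}
\begin{proof}
Any quotient $E'$ separates the same points. Hence $h^0(E')\ge s\rk E'$, and $\det E'$
has a non-zero section, so that $\mu(E')\ge0$. Among the quotients of least slope choose
one of least rank. All its proper quotients have larger slope, so it is stable.
\end{proof}

The next estimate is a standard instance of the limit multiplicity argument (compare
\cite{DW}). We include the proof because we need it uniformly in the bundle.

\begin{lemma1}\label{complex}
Let $Y$ be a compact hyperbolic Riemann surface of genus $g$ and injectivity radius
$\rho$. Every stable bundle $E$ on $Y$ with $\mu(E)\le g-1$ satisfies
$$
h^0(E)\le\frac{(g-1)\rk E}{2\log\cosh(\rho/2)} .
$$
\end{lemma1}
\begin{proof}
By the theorem of Narasimhan and Seshadri \cite{NS}, in the form given in \cite{Do},
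$E$ has a Hermitian metric whose curvature is a constant scalar multiple of the
hyperbolic area form $dA$. Let $Q\in Y$, and uniformize $Y$ by the unit disc with $0$
lying over $Q$. In a suitable holomorphic frame on the disc, a section is a vector $f$
of holomorphic functions with pointwise squared norm $|f|^2(1-|z|^2)^{\tau}$, where
$\tau=\mu(E)/(g-1)\le1$. The disc $|z|<\tanh(\rho/2)$ embeds in $Y$, the function
$|f|^2$ is subharmonic, and $dA=4(1-|z|^2)^{-2}dx\,dy$. Therefore
$$
\|f\|^2_{L^2(Y)}\ge|f(0)|^2\int_{|z|<\tanh(\rho/2)}\frac{4\,dx\,dy}{1-|z|^2}
=I\,|f(0)|^2,
$$
with $I=8\pi\log\cosh(\rho/2)$. So the evaluation map $H^0(E)\to E_Q$ has squared
operator norm at most $1/I$. For an orthonormal basis of $H^0(E)$, the squared norms at
$Q$ then add up to at most $\rk E/I$. Integrating over $Y$, whose area is $4\pi(g-1)$,
gives the result.
\end{proof}

\subsection{Frobenius bundles}
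Let $\n=(n_0,\dots,n_m)$ be a non-zero vector of non-negative integers. Put
$$
t=\sum_i n_i,\qquad r=\sum_i n_iq^i,
$$
$$
R=(g-1)\sum_i n_i^2q^i-\sum_{i<j}n_in_jq^iN_{j-i},
$$
and regard $D=\sum n_i\Gamma_i$ as a closed subscheme of $X\times X$. Such divisors go
back to Weil, and Hallouin and Perret \cite{HP} derive the Ihara and
Drinfeld--Vl\u adu\c t bounds from their intersection numbers. We shall use $D$ as a
correspondence, in the manner of Schwarzenberger's secant bundles \cite{Sch}.

The scheme $D$ has no embedded points and each of its components dominates both factors.
Hence $\pi_1$ and $\pi_2$ are finite and flat on $D$, of degrees $t$ and $r$. Their
fibres over a point $Q$ are the divisors
$$
D^Q=\sum_i n_i\,\Fr^i(Q)\qquad\text{and}\qquad D_Q=\sum_i n_iq^i\,\Fr^{-i}(Q)
$$
on $X$, where $\Fr^{-i}(Q)$ is the unique point mapped to $Q$ by $\Fr^i$.

\begin{lemma1}\label{chi}
$\chi(\OO_D)=R-(g-1)(t+r)$.
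\end{lemma1}
\begin{proof}
The normal bundle of $\Gamma_i$ is the pull-back of the tangent bundle by $\Fr^i$, so
$\Gamma_i^2=-q^i(2g-2)$. The canonical class $K$ of $X\times X$ satisfies
$K\cdot\Gamma_i=(1+q^i)(2g-2)$. For $i<j$, the curves $\Gamma_i$ and $\Gamma_j$ are the
pull-backs of $\Gamma_0$ and $\Gamma_{j-i}$ by $\Fr^i\times{\rm id}$, so
$\Gamma_i\cdot\Gamma_j=q^iN_{j-i}$. Now use $\chi(\OO_D)=-(D^2+K\cdot D)/2$.
\end{proof}

\begin{thm1}\label{bundle}
For every integer $s\ge1$ there is a stable bundle $E$ on $X$ with
$$
\rk E\le r,\qquad 0\le\mu(E)\le ts+\frac Rr,\qquad h^0(E)\ge s\rk E .
$$
\end{thm1}
\begin{proof}
Choose points $Q_1,\dots,Q_s$ in distinct orbits of $\Fr$. The divisors $D_{Q_a}$ then
have disjoint supports. Choose a line bundle $M$ of degree $g-1$ with $H^1(M)=0$, and
put
$$
L=M(D_{Q_1}+\dots+D_{Q_s}),\qquad V=\pi_{2*}\bigl(\pi_1^*L|_D\bigr).
$$
Then $V$ is a vector bundle of rank $r$, and its fibre at $Q$ is $H^0(L|_{D_Q})$.
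Pull-back by $\pi_1$ gives a map $H^0(L)\to H^0(V)$. Its composite with evaluation at
the $Q_a$ is the restriction map
$$
H^0(L)\longrightarrow\bigoplus_{a=1}^sH^0(L|_{D_{Q_a}}),
$$
which is surjective because $H^1(M)=0$. Thus $V$ separates $s$ points.

Since $\deg L=g-1+sr$, Lemma \ref{chi} gives
$$
\deg V=\chi(V)+r(g-1)=t\deg L+\chi(\OO_D)+r(g-1)=tsr+R .
$$
It remains to apply Lemma \ref{stable} to $V$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] For $s=1$ the theorem says that $R+tr\ge0$. This is the usual inequality of the
explicit formulae, for the coefficients $n_i$. The additional information lies in the
large values of $s$.
\item[(ii)] If $X$ is maximal and $\n=(\sqrt q,1)$, then $t=\sqrt q+1$ and $R/r=-t$.
The bound for the slope becomes $(s-1)(\sqrt q+1)$, which for $s=2$ is the degree of
the linear system (\ref{fund}).
\item[(iii)] For $\n=(0,1)$ the bundle $V$ is the direct image $\Fr_*L$, whose slope
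is greater than $g-1$. Smaller slopes arise only from the points where different graphs
$\Gamma_i$ meet.
\end{enumerate}
\end{remark}

Exchanging the two projections gives an inequality in the opposite direction. For a
line bundle and $\n=(n,1)$ it is essentially the St\"ohr--Voloch bound \cite{SV} in the
Frobenius classical case.

\begin{prop1}\label{dual}
Let $E$ be a bundle on $X$ such that $H^0(E)\to H^0(E|_{D^Q})$ is surjective for some
point $Q$. Then $\mu(E)\ge g-1-R/r$.
\end{prop1}
\begin{proof}
The bundle $G=\pi_{1*}(\pi_2^*E|_D)$ has rank $t\rk E$ and is generated by its sections
at $Q$. Hence, by Lemma \ref{chi},
$$
0\le\frac{\deg G}{\rk E}=r\mu(E)+\chi(\OO_D)+t(g-1)=r\mu(E)+R-r(g-1).
$$
\end{proof}

\section{Proofs of Theorem 0.1 and Corollary 0.2}
Write $\ell=\sqrt q$. It is convenient to read $\n$ backwards. We put
$$
a_j=n_{m-j}\,\ell^{-j}\quad(0\le j\le m),\qquad a_j=0\quad(j>m),
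$$
and define
$$
T=\sum_ja_j^2-\lambda\sum_{i<j}a_ia_j\ell^{\,i-j},\qquad U=\sum_ja_j\ell^{-j}.
$$
Then $r=q^mU$. Since $N_i\ge N$ and the $n_i$ are non-negative, for fixed $\n$ we have,
along the given sequence of curves,
\begin{equation}\label{TU}
\limsup\frac{R}{rg}\le\frac TU .
\end{equation}
Suppose that $T/U<\sigma$. Choose $\delta>0$ with $t\delta+T/U<\sigma$ and apply
Theorem \ref{bundle} with $s=\lceil\delta g\rceil$. This shows that the sequence is
$\sigma$-special. In each case of Theorem \ref{main} it is therefore enough to find a
vector $\n$ with $T/U<\sigma$.

\subsection{Case: optimal sequences over a square field}
Here $\ell\ge2$ is an integer and $\lambda=\ell-1$. Introduce the partial sums
$$
B_j=\sum_{i\le j}a_i\ell^i,\qquad b_j=B_j\ell^{-j}\quad(j\ge0),\qquad b_{-1}=0 .
$$
Choosing $\n$ amounts to choosing a non-decreasing sequence of non-negative integers
$B_j$, not all zero, which is constant from $j=m$ on.

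\begin{lemma1}\label{energy}
$$
T=\frac{1+\ell^{-1}}2\sum_{j\ge0}(b_j-b_{j-1})^2,\qquad
U=(1-\ell^{-2})\sum_{j\ge0}b_j\ell^{-j}.
$$
\end{lemma1}
\begin{proof}
We have $a_j=b_j-b_{j-1}/\ell$, which gives the formula for $U$. Moreover
$\sum_{i<j}a_i\ell^{\,i-j}=b_{j-1}/\ell$, so that
$$
T=\sum_ja_j\Bigl(a_j-\frac{\ell-1}{\ell}\,b_{j-1}\Bigr)
=\sum_j\Bigl(b_j-\frac{b_{j-1}}\ell\Bigr)(b_j-b_{j-1}).
$$
The $b_j$ eventually decay geometrically and $b_{-1}=0$, so $\sum b_j^2=\sum b_{j-1}^2$.
It follows that both $\sum b_j(b_j-b_{j-1})$ and $-\sum b_{j-1}(b_j-b_{j-1})$ equal
$\frac12\sum(b_j-b_{j-1})^2$.
\end{proof}

\begin{prop1}\label{limit}
There are vectors $\n$, one for each $m$, for which $T/U\to1/2$ as $m\to\infty$.
\end{prop1}
\begin{proof}
Let $u_j=\max\{0,\,1-j/(m+1)\}$ for $j\ge0$, and $u_{-1}=0$. Take
$$
B_j=\lceil\ell^ju_j\rceil\quad(0\le j\le m),\qquad B_j=B_m\quad(j>m).
$$
This sequence is non-decreasing, because $\ell(m+1-j)\ge m+2-j$ for $1\le j\le m$.

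Write $b_j=u_j+e_j$. Since $\ell$ is an integer we have $B_j\le\ell^j$, that is,
$b_j\le1$. Hence
$$
0\le e_j\le\min\Bigl\{\ell^{-j},\frac j{m+1}\Bigr\}\qquad(0\le j\le m),
$$
while for $j>m$
$$
0\le e_j=b_m\ell^{m-j}\le\Bigl(\frac1{m+1}+\ell^{-m}\Bigr)\ell^{m-j}.
$$
By dominated convergence, $\sum e_j^2\to0$ as $m\to\infty$. On the other hand
$\sum_{j\ge0}(u_j-u_{j-1})^2=1+1/(m+1)$. The triangle inequality now gives
$\sum_{j\ge0}(b_j-b_{j-1})^2\to1$, and so $T\to(1+\ell^{-1})/2$ by Lemma \ref{energy}.

Finally $0\le b_j\le1$, and $b_j\to1$ for each fixed $j$. Therefore
$$
U\to\frac{1-\ell^{-2}}{1-\ell^{-1}}=1+\ell^{-1}.
$$
\end{proof}

This proves Theorem \ref{main}\,(i).

\begin{remark}\label{half}
Fix $\varepsilon>0$ and a vector $\n$ from Proposition \ref{limit} with
$T/U<1/2+\varepsilon$. By (\ref{TU}) and Proposition \ref{dual}, on the curves of large
genus in an optimal sequence, every bundle $E$ for which some restriction map
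$H^0(E)\to H^0(E|_{D^Q})$ is surjective has $\mu(E)\ge(1/2-\varepsilon)g$. Thus the two
projections of $D$ lead to the same constant $1/2$. This does not settle the question in
Remark \ref{conj}, since a bundle with many sections need not satisfy the surjectivity
condition.
\end{remark}

\subsection{Case: arbitrary good sequences}
For statement (iii) take $\n=(1,1)$. Then $r=q+1$ and $T/U=1-\lambda/(q+1)<\sigma$.

For statement (ii) we may decrease $\nu$ slightly, and so assume that $\nu<1$. Write
$\nu=2x/(1+x^2)$ with $0<x<1$. Then
$$
\sum_{j\ge0}x^{2j}-\nu\sum_{j\ge0}x^{2j+1}=\frac{1-\nu x}{1-x^2}=\frac1{1+x^2}
=\frac{1+\sqrt{1-\nu^2}}2<\sigma .
$$
Fix $m$ such that $\sum_{j\le m}x^{2j}-\nu\sum_{j<m}x^{2j+1}<\sigma$, and put
$n_{m-j}=\lfloor x^j\ell^j\rfloor$ for $0\le j\le m$. Then $a_0=1$, so that $U\ge1$, and
$a_j\to x^j$ for $j\le m$ as $q\to\infty$. In the second sum defining $T$ keep only the
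terms with $j=i+1$. Since $\lambda\ge\nu\ell$, we obtain
$$
T\le\sum_{j\le m}a_j^2-\nu\sum_{j<m}a_ja_{j+1}<\sigma
$$
as soon as $q$ is large in terms of $\nu$ and $\sigma$. As $\sigma>0$ and $U\ge1$, it
follows that $T/U<\sigma$. The proof of Theorem \ref{main} is complete.

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}\,(iii), for large $g$ the special fibre of $\mathcal X$ carries a
stable bundle $E$ of bounded rank with $\mu(E)\le g-1$ and $h^0(E)\ge\delta g$. The
obstructions to lifting $E$ lie in $H^2(\mathcal End\,E)=0$. By Grothendieck's existence
theorem, $E$ is therefore the reduction of a bundle $\mathcal E$ on $\mathcal X$.
Geometric stability is an open condition, so $\mathcal E_{\mathbb C}$ is stable, and
Lemma \ref{complex} gives (i).

The $W$-module $H^0(\mathcal X,\mathcal E)$ is free of rank
$h^0(\mathcal E_{\mathbb C})$. Multiplication by $p$ on $\mathcal E$ yields the exact
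sequence
$$
0\to H^0(\mathcal X,\mathcal E)/p\to H^0(E)\to H^1(\mathcal X,\mathcal E)[p]\to0 .
$$
The last term has dimension at least $\delta g-o(g)$, and this dimension is the least
number of generators of the torsion submodule. So (ii) holds with $c=\delta/2$.
\end{proof}

\end{document}
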